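\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\norm}[1]{\| #1 \|}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{The Simplex Bound for Sphere Coverings\\ Increases with Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a regular simplex with $n$ vertices and dihedral angle $\theta$ in a space of constant curvature, and center at each vertex a ball that just reaches the center of the simplex. The density $\tau_{n,\theta}$ of these balls in the simplex is the conjectured lower bound for the density of a covering of the sphere by equal caps. We prove that $\tau_{n,\theta}$ is strictly increasing in $\theta$ for every $n\ge3$, from the ideal hyperbolic simplex to the hemisphere. It follows that $e^{-3/2}n<\tau_{n,\theta}<n/2$ for all spherical simplices, and both constants are sharp. This settles two conjectures of Jones and McPartlon. The proof is geometric. Its main tool is a correlation inequality for orthoschemes, which comes from a maximum principle for the rotational derivatives of a solution to the Neumann problem.
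\end{abstract}

\section{Introduction}

Fix $n\ge 3$, and let $T$ be a regular simplex with $n$ vertices in the spherical, Euclidean or hyperbolic space of dimension $n-1$. Let $C_1,\dots,C_n$ be the balls centered at the vertices whose radius is the circumradius of $T$. Up to scaling, this configuration is determined by the dihedral angle $\theta$ of $T$. This paper is about the \textit{simplicial covering density}
\[ \tau_{n,\theta}=\frac{\sum_{i=1}^n\vol(C_i\cap T)}{\vol(T)}, \]
which is the expected number of balls that contain a uniformly random point of $T$.

The angle $\theta$ ranges over $[\arccos\frac1{n-2},\pi]$. At the left endpoint $T$ is an ideal hyperbolic simplex and the $C_i$ are horoballs. The simplex is Euclidean at $\theta=\arccos\frac1{n-1}$ and spherical for larger $\theta$. At $\theta=\pi$ it is a hemisphere.

The interest in $\tau_{n,\theta}$ comes from covering problems. If copies of $T$ tile the space, then the balls around the vertices of the tiling form a covering of density $\tau_{n,\theta}$. The \textit{simplex bound} is the assertion that no covering by balls of this radius is thinner, whether or not $T$ tiles. To know what the bound says at a given radius, and to compare the three geometries, one has to know how $\tau_{n,\theta}$ depends on $\theta$. We show that it increases.

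\subsection{Prior Work on the Simplex Bound}

The simplex bound for packings is due to Rogers~\cite{Rog58} in Euclidean space and to B\"or\"oczky~\cite{Bor78} in the other two geometries. For coverings, Coxeter, Few and Rogers~\cite{CFR59} proved it in Euclidean space and showed that the Euclidean value of $\tau_{n,\theta}$ is $(e^{-3/2}+o(1))n$. On the sphere it is a conjecture~\cite[Conjecture 6.7.3]{Bor04}. The case $n=3$ is classical, and Ivanov~\cite{Iva26} recently settled the case of $2n$ caps in $S^{n-1}$, which corresponds to $\theta=\pi/2$.

In their work on algorithmic lower bounds for cap coverings, Jones and McPartlon~\cite[Section 6]{JM19} pointed out that basic properties of the conjectured bound were themselves unknown. They made two conjectures and asked for geometric proofs of them.\footnote{They index the second conjecture by the dimension of the space. Here $n$ is always the number of vertices.}

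\begin{conjecture}\label{conj:linear}
There is a constant $c>0$ such that $\tau_{n,\theta}\ge cn$ for all spherical regular simplices.
\end{conjecture}

\begin{conjecture}\label{conj:monotone}
For each $n$, the function $\theta\mapsto\tau_{n,\theta}$ is increasing on its whole range.
\end{conjecture}

Conjecture~\ref{conj:linear} was verified for very small caps by B\"or\"oczky and Wintsche~\cite[Example 6.3]{BW03}. For $n=3$ the density is an elementary function of $\theta$. In general, the volume and angles of a regular simplex are given by integrals of complex-valued functions (see Kabluchko and Schange~\cite{KS26}), from which monotonicity is not apparent. The closest results concern the simplicial \textit{packing} density, whose monotonicity was studied analytically by Marshall~\cite{Mar99} and Kellerhals~\cite{Kel98}. That density moves in the opposite direction.

\subsection{Prior Work on Monotonicity for the Neumann Problem}

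We control a solution of a Neumann problem through the signs of its derivatives. This idea is familiar from the hot spots conjecture. Directional derivatives are controlled in this way in~\cite{BB99,JN00,AB04}, and Judge and Mondal~\cite{JuMo20} use derivatives along rotations in triangles. The boundary mechanism we need is related to the monotonicity of reflection maps in an orthant~\cite{KW96}: in a cone with no obtuse angles, projecting onto one wall can only increase the distances to the other walls.

Our observation is that in an orthoscheme these projections also preserve the signs of $2\times2$ minors, as in the theory of total positivity~\cite{Kar68}, and that the minors are exactly the derivatives along rotations. The order that this induces on a regular simplex is a finite version of the convex transform order of van Zwet~\cite{vZ64}.

\subsection{Our Results and Organization of the Paper}

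Our main result proves Conjecture~\ref{conj:monotone}, and does so for the whole distribution of the covering multiplicity.

\begin{thm}\label{thm:main}
Let $n\ge3$. For each $k$, the fraction of $T$ that is covered by at least $k$ of the balls $C_1,\dots,C_n$ is a nondecreasing function of $\theta\in[\arccos\frac1{n-2},\pi]$. The density $\tau_{n,\theta}$ is strictly increasing on this interval.
\end{thm}

In Section~\ref{sec:correlation} we prove the main tool, a correlation inequality that holds on every orthoscheme in every space of constant curvature (Theorem~\ref{thm:correlation}). In Section~\ref{sec:monotone} we deduce Theorem~\ref{thm:main} from it.

In Section~\ref{sec:bounds} we work out the consequences for the size of $\tau_{n,\theta}$. The first is Conjecture~\ref{conj:linear} with the optimal constant.

\begin{corollary}\label{cor:sphere}
If $\arccos\frac1{n-1}<\theta<\pi$, then
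\[ \frac{n}{e\sqrt e}<\tau_{n,\theta}<\frac n2 . \]
Neither constant can be improved.
\end{corollary}

\begin{corollary}\label{cor:hyperbolic}
As $n\to\infty$, we have $\tau_{n,\theta}=(e^{-3/2}+o(1))n$ uniformly over all hyperbolic regular simplices.
\end{corollary}

These results describe the conjectured bound. We do not prove the simplex bound for coverings of the sphere, and we give no new lower bound on the density of a covering. Section~\ref{sec:questions} discusses these larger problems.

Throughout, $t^-=\max(-t,0)$.

\section{A Correlation Inequality for Orthoschemes}\label{sec:correlation}

Let $X$ be the $(n-1)$-dimensional space of constant curvature $\kappa\in\R$, embedded in $\R^n$ in the usual way as a sphere, an affine hyperplane or a sheet of a hyperboloid. We call a function on $X$ \textit{linear} if it is the restriction of a linear function on $\R^n$. Gradients, inner products and the Laplacian $\Delta$ are those of $X$.

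The Hessian of a linear function $g$ is $-\kappa g$ times the metric. This has two consequences for linear functions $g,g'$. First, the function
\[ [g,g']=\ip{\nabla g}{\nabla g'}+\kappa gg' \]
has zero gradient, so it is a constant. Second, the vector field
\[ R(g,g')=g'\,\nabla g-g\,\nabla g' \]
has a skew-symmetric covariant derivative. It therefore generates isometries and commutes with $\Delta$.

Let $\Omega=\{g_1,\dots,g_n\ge0\}$ be a compact simplex in $X$, where $g_1,\dots,g_n$ is a basis of the linear functions. Its facet in $\{g_e=0\}$ is \textit{wall $e$}. We say that $\Omega$ is an \textit{orthoscheme} if, after a positive rescaling of the $g_a$,
\[ [g_a,g_a]=1,\qquad [g_a,g_{a+1}]=-c_a<0,\qquad [g_a,g_b]=0\ \text{ for }|a-b|\ge2 . \]

A tangent vector $\xi$ at an interior point of $\Omega$ is \textit{concave} if
\begin{equation}\label{eq:concave}
\frac{dg_1(\xi)}{g_1}\ge\frac{dg_2(\xi)}{g_2}\ge\dots\ge\frac{dg_n(\xi)}{g_n}.
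\end{equation}
The name is explained in Section~\ref{sec:monotone}. Condition~\eqref{eq:concave} says that every ratio $g_a/g_b$ with $a<b$ has nonnegative derivative along $\xi$. Equivalently, $\ip{R(g_a,g_b)}{\xi}\ge0$ for all $a<b$. A function $f\in C^1(\Omega)$ is \textit{monotone} if $df(\xi)\ge0$ for every concave $\xi$.

\begin{thm}\label{thm:correlation}
Let $\Omega$ be an orthoscheme. Suppose that $f\in C^1(\Omega)$ is monotone, and that $h\in C^\infty(\Omega)$ has a concave gradient at every interior point. Then $\Cov(f,h)\ge0$ for the uniform distribution on $\Omega$.
\end{thm}

The example to keep in mind is a smooth decreasing function $h$ of the distance to the vertex $o$ opposite wall $1$. Its gradient points toward $o$. On a geodesic toward $o$, the ratios among $g_2,\dots,g_n$ are constant and $g_1/g_2$ increases, so this gradient is concave.

The idea of the proof is as follows. Reweighting the uniform distribution slightly by $h$ has the same effect as moving mass along a gradient field, which is found by solving a Neumann problem. We show that this field is concave, so that it can only increase $f$. For this we build a potential function that measures the failure of concavity, and show by a maximum principle that it vanishes.

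\subsection{The Transport Field}

Fix $\eps>0$, and let $\Psi$ be the weak solution of $\eps\Psi-\Delta\Psi=h$ with zero normal derivative. That is, $\Psi\in H^1(\Omega)$ and
\begin{equation}\label{eq:weak}
\int_\Omega\ip{\nabla\Psi}{\nabla\varphi}=\int_\Omega(h-\eps\Psi)\,\varphi\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
Let $\Sigma$ be the union of the faces of $\Omega$ of codimension two. We need the following standard facts.

\begin{proposition}\label{prop:neumann}
The solution $\Psi$ exists and is unique. It belongs to $H^2(\Omega)$, and it is smooth on $\Omega\setminus\Sigma$ up to the boundary. As $\eps\to0$, the function $\eps\Psi$ tends in $L^2(\Omega)$ to the mean of $h$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:neumann}.
\end{proof}

At each point of $\Omega\setminus\Sigma$, define a skew-symmetric bilinear form $\sigma$ on the space of linear functions by
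\[ \sigma(g,g')=\ip{R(g,g')}{\nabla\Psi}, \]
and write $\sigma_{ab}=\sigma(g_a,g_b)$. We want to prove that $\sigma_{ab}\ge0$ for $a<b$. The field $R(g_a,g_b)$ commutes with $\Delta$, and $\nabla h$ is concave, so in the interior of $\Omega$
\begin{equation}\label{eq:interior}
\eps\sigma_{ab}-\Delta\sigma_{ab}=\ip{R(g_a,g_b)}{\nabla h}\ge0\qquad(a<b).
\end{equation}

The functions $\sigma_{ab}$ interact only at the boundary. To describe this, let $P_eg=g-[g,g_e]\,g_e$. For any skew-symmetric form $\alpha$, define
\[ (Q_e\alpha)(g,g')=\alpha(P_eg,P_eg'). \]

\begin{lem}\label{lem:boundary}
In the relative interior of wall $e$, we have $Q_e\sigma=\sigma$, and the normal derivative of $Q_e\sigma$ is zero.
\end{lem}
\begin{proof}
On the wall, $g_e=0$ and $\nabla g_e$ is the inward unit normal, so $\ip{\nabla g_e}{\nabla\Psi}=0$. Hence $\sigma(g_e,g)=0$ for every $g$. This is the first claim.

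Now let $R=R(g,g')$, where $g$ and $g'$ are in the image of $P_e$. Then $[g,g_e]=[g',g_e]=0$, and so
\[ Rg_e=g'\,[g,g_e]-g\,[g',g_e]=0 \]
on all of $X$. In particular $R$ is tangent to the wall. Since $R$ generates isometries,
\[ R\ip{\nabla g_e}{\nabla\Psi}=\ip{\nabla (Rg_e)}{\nabla\Psi}+\ip{\nabla g_e}{\nabla (R\Psi)}=\ip{\nabla g_e}{\nabla (R\Psi)}. \]
On the wall, the left side is a tangential derivative of a function that vanishes there. The right side is the normal derivative of $R\Psi=\sigma(g,g')$.
\end{proof}

\subsection{The Potential Function}

We look for weights $w_{ab}>0$ such that the potential
\[ \Phi(\alpha)=\sum_{1\le a<b\le n}w_{ab}\,\alpha_{ab}^- \]
is not increased by any of the maps $Q_e$.

For $0\le a<b\le n+1$, let $D_{ab}$ be the determinant of the matrix $([g_i,g_j])_{a<i,j<b}$, so that $D_{a,a+1}=1$. Put $D_{aa}=0$. If $a<b$ and $(a,b)\ne(0,n+1)$, then the functions $g_i$ in this matrix vanish at a common vertex of $\Omega$. At that vertex the matrix is the Gram matrix of their gradients, which are linearly independent. Hence $D_{ab}>0$. We set
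\[ w_{ab}=\frac{D_{ab}}{c_ac_{a+1}\cdots c_{b-1}}\qquad(1\le a\le b\le n). \]

\begin{lem}\label{lem:potential}
For every skew-symmetric form $\alpha$ and every $e$, we have $\Phi(Q_e\alpha)\le\Phi(\alpha)$.
\end{lem}
\begin{proof}
Expanding a tridiagonal determinant along its first or last row gives
\[ D_{e-1,b}+c_e^2D_{e+1,b}=D_{eb}\quad(e<b\le n),\qquad D_{a,e+1}+c_{e-1}^2D_{a,e-1}=D_{ae}\quad(1\le a<e). \]
Divide these by $c_e\cdots c_{b-1}$ and by $c_a\cdots c_{e-1}$, respectively. We get
\begin{equation}\label{eq:weights}
c_{e-1}w_{e-1,b}+c_ew_{e+1,b}\le w_{eb},\qquad c_{e-1}w_{a,e-1}+c_ew_{a,e+1}\le w_{ae},
\end{equation}
where a term is omitted if its weight has index $0$ or $n+1$. There is equality when no term is omitted, and the omitted terms come from $D_{0b}>0$ and $D_{a,n+1}>0$.

The map $P_e$ sends $g_e$ to $0$, sends $g_{e-1}$ to $g_{e-1}+c_{e-1}g_e$, sends $g_{e+1}$ to $g_{e+1}+c_eg_e$, and fixes the other $g_a$. So the entries of $Q_e\alpha$ with an index equal to $e$ are zero. The remaining entries above the diagonal are obtained from those of $\alpha$ by the following additions.
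\begin{itemize}
\item For each $b>e$, add $c_{e-1}\alpha_{eb}$ to entry $(e-1,b)$ and $c_e\alpha_{eb}$ to entry $(e+1,b)$.
\item For each $a<e$, add $c_{e-1}\alpha_{ae}$ to entry $(a,e-1)$ and $c_e\alpha_{ae}$ to entry $(a,e+1)$.
\end{itemize}
Additions to diagonal or nonexistent entries are skipped. An index moves by only one step, so the two indices never pass each other and no minus sign appears. This is where we use that $\Omega$ is an orthoscheme.

The function $t\mapsto t^-$ is subadditive. By~\eqref{eq:weights}, the additions raise $\Phi$ by at most
\[ \sum_{b>e}w_{eb}\,\alpha_{eb}^-+\sum_{a<e}w_{ae}\,\alpha_{ae}^- , \]
which is the contribution of the entries that became zero.
\end{proof}

\subsection{The Maximum Principle}

\begin{lem}\label{lem:maximum}
The vector $\nabla\Psi$ is concave at every interior point of $\Omega$.
\end{lem}
\begin{proof}
Let $F=\Phi(\sigma)\ge0$. We must show that $F=0$. By Proposition~\ref{prop:neumann}, $F$ belongs to $H^1(\Omega)$ and is locally Lipschitz on $\Omega\setminus\Sigma$.

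Kato's inequality~\cite{Kat72} states that $\Delta(u^-)\ge-\mathbf 1_{u<0}\,\Delta u$ in the sense of distributions, for any smooth $u$. Together with~\eqref{eq:interior}, it gives $\Delta F\ge\eps F$ in the interior. Thus
\begin{equation}\label{eq:sub}
\eps\int_\Omega F\zeta\le-\int_\Omega\ip{\nabla F}{\nabla\zeta}
\end{equation}
for every Lipschitz function $\zeta\ge0$ that vanishes on $\partial\Omega$.

Next, let $y$ be in the relative interior of wall $e$, and let $y_s$ be the point at distance $s$ from $y$ along the inward normal. Lemma~\ref{lem:boundary} gives $Q_e\sigma(y_s)=\sigma(y)+O(s^2)$. By Lemma~\ref{lem:potential},
\begin{equation}\label{eq:normal}
F(y_s)\ge\Phi(Q_e\sigma(y_s))\ge F(y)-O(s^2),
\end{equation}
uniformly for $y$ in a compact subset of $\partial\Omega\setminus\Sigma$.

Fix a small $\rho>0$. Choose a Lipschitz function $\chi:\Omega\to[0,1]$ that is $0$ within distance $\rho$ of $\Sigma$, is $1$ beyond distance $2\rho$, and has $|\nabla\chi|\le1/\rho$. Let $s$ denote the distance to $\partial\Omega$. Taking $\zeta=\chi\cdot\min(1,s/\delta)$ in~\eqref{eq:sub} gives
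\[ \eps\int_\Omega F\zeta\le\int_\Omega|\nabla F|\,|\nabla\chi|-\frac1\delta\int_{\{s<\delta\}}\chi\,\partial_sF . \]
When $\delta$ is small in terms of $\rho$, the last integral is over disjoint collars of compact parts of the open walls. On these collars $F$, $\chi$ and the volume element are Lipschitz. Integrating along the normals and using~\eqref{eq:normal},
\[ \frac1\delta\int_{\{s<\delta\}}\chi\,\partial_sF=\int_{\partial\Omega}\chi(y)\,\frac{F(y_\delta)-F(y)}{\delta}\,dy+O(\delta)\ge-O(\delta). \]
Letting $\delta\to0$, we obtain
\[ \eps\int_\Omega F\chi\le\int_\Omega|\nabla F|\,|\nabla\chi|\le\norm{\nabla F}_{L^2(U)}\cdot\frac{\vol(U)^{1/2}}{\rho}, \]
where $U$ is the $2\rho$-neighborhood of $\Sigma$ in $\Omega$. Since $\Sigma$ has codimension two, $\vol(U)=O(\rho^2)$. Since $\nabla F\in L^2(\Omega)$, the right side tends to $0$ as $\rho\to0$. Hence $\int_\Omega F\le0$, and $F=0$.
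\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correlation}]
By Lemma~\ref{lem:maximum} and the monotonicity of $f$, we have $\ip{\nabla\Psi}{\nabla f}\ge0$. Taking $\varphi=f$ in~\eqref{eq:weak} gives $\int_\Omega(h-\eps\Psi)f\ge0$. Now let $\eps\to0$ and apply Proposition~\ref{prop:neumann}.
\end{proof}

\section{Monotonicity of the Covering Density}\label{sec:monotone}

In this section we prove Theorem~\ref{thm:main}. We draw all regular simplices on one Euclidean simplex, using the projective model. Raising the curvature then has two effects: the balls grow, and the volume shifts toward the center. The first effect clearly helps. The second would also help if mass could simply be moved along rays to the center. But the rays have different lengths, so mass must also move between them, from the directions of the vertices to the directions of the facets. Theorem~\ref{thm:correlation} shows that concave motions suffice for this, and we check that a concave motion never leaves a ball.

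\subsection{The Projective Model}

Let $T=\{\omega\in\R^n:\omega_i\ge0,\ \sum_i\omega_i=1\}$, with center $o=(\frac1n,\dots,\frac1n)$. For $\omega\in T$, write
\[ x=\omega-o,\qquad q=x\cdot x=\omega\cdot\omega-\tfrac1n , \]
where the dot is the standard inner product. Let $\kappa_0=-\frac n{n-1}$. For $\kappa>\kappa_0$ we have $1+\kappa q>0$ on $T$, so $T$ lies in the projective model of curvature $\kappa$ centered at $o$. In this model geodesics are straight lines, and for $\kappa\neq0$
\begin{equation}\label{eq:distance}
\cos\big(\sqrt\kappa\,\dist(\omega,\omega')\big)=\frac{1+\kappa\,x\cdot x'}{\sqrt{(1+\kappa q)(1+\kappa q')}} .
\end{equation}
For $\kappa=0$ the metric is the Euclidean one. The volume element is $(1+\kappa q)^{-n/2}\,d\omega$. We write $\Pr_\kappa$ and $\E_\kappa$ for the corresponding uniform distribution on $T$.

The linear functions in this model are the affine functions divided by $\sqrt{1+\kappa q}$. Put $\lambda_i=\omega_i/\sqrt{1+\kappa q}$. Evaluating the bracket at $o$ gives
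\begin{equation}\label{eq:bracket}
[\lambda_i,\lambda_j]=\delta_{ij}-\frac1n+\frac{\kappa}{n^2}.
\end{equation}
So $T$ is a regular simplex whose dihedral angle satisfies
\[ \cos\theta=\frac{n-\kappa}{n^2-n+\kappa}. \]
As $\kappa$ increases from $\kappa_0$ to $\infty$, the angle $\theta$ increases from $\arccos\frac1{n-2}$ to $\pi$.

The ball $C_i$ consists of the points that are no farther from the $i$th vertex than $o$ is. For $\kappa>0$, formula~\eqref{eq:distance} turns this condition into $1+\kappa x_i\ge\sqrt{1+\kappa q}$. For $\kappa<0$ the inequality is reversed, and for $\kappa=0$ it reads $x_i\ge q/2$. In all three cases,
\begin{equation}\label{eq:ball}
\omega\in C_i\iff x_i\ge\psi_\kappa(q),\qquad\text{where }\ \psi_\kappa(q)=\frac{q}{1+\sqrt{1+\kappa q}} .
\end{equation}
Let $N_\kappa(\omega)$ be the number of indices $i$ for which this holds. Then $\tau_{n,\theta}=\E_\kappa N_\kappa$.

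\subsection{Concave Motions of the Simplex}

Permuting coordinates divides $T$ into $n!$ congruent copies of
\[ \Omega=\{\omega\in T:\omega_1\le\dots\le\omega_n\}. \]
The walls of $\Omega$ are given by $g_1=\lambda_1$ and $g_a=\lambda_a-\lambda_{a-1}$ for $a\ge2$. By~\eqref{eq:bracket}, we have $[g_a,g_a]>0$, $[g_a,g_{a+1}]=-1$, and $[g_a,g_b]=0$ for $|a-b|\ge2$. Thus $\Omega$ is an orthoscheme for every $\kappa>\kappa_0$, and its vertex opposite wall $1$ is $o$.

The ratios $g_a/g_b$ do not depend on $\kappa$, so the concave vectors and the monotone functions are the same for all $\kappa$. Set $\omega_0=\xi_0=0$. A vector $\xi$ with $\sum_i\xi_i=0$ is concave at $\omega$ exactly when the slopes
\[ r_a=\frac{\xi_a-\xi_{a-1}}{\omega_a-\omega_{a-1}} \]
satisfy $r_1\ge\dots\ge r_n$. In other words, the points $(\omega_i,\xi_i)$ lie on the graph of a concave function through the origin.

\begin{lem}\label{lem:measure}
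If $f\in C^1(T)$ is symmetric and its restriction to $\Omega$ is monotone, then $\E_\kappa f$ is nondecreasing in $\kappa\in(\kappa_0,\infty)$.
\end{lem}
\begin{proof}
By symmetry we may average over $\Omega$ instead of $T$. Differentiating the volume element gives
\[ \frac{d}{d\kappa}\E_\kappa f=\Cov_\kappa(f,h),\qquad h=-\frac n2\cdot\frac{q}{1+\kappa q}. \]
The function $h$ is smooth and decreases with the distance to $o$, so its gradient is concave. Apply Theorem~\ref{thm:correlation}.
\end{proof}

\begin{lem}\label{lem:balls}
Fix $\kappa>\kappa_0$ and an index $i$, and let $u_i=x_i-\psi_\kappa(q)$. If $u_i\le0$ at an interior point $\omega$ of $\Omega$, then $du_i(\xi)\ge0$ for every concave vector $\xi$ at $\omega$.
\end{lem}
\begin{proof}
Summation by parts gives
\[ \xi_j=r_n\omega_j+\sum_{a<n}(r_a-r_{a+1})\min(\omega_j,\omega_a). \]
Since $\sum_j\xi_j=0$, this writes $\xi$ as a nonnegative combination of vectors $\eta-\omega$, where
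\[ \eta_j=\frac{\min(\omega_j,\omega_a)}{\sum_l\min(\omega_l,\omega_a)} \]
for some $a$. So we may assume that $\xi=\eta-\omega$.

Let $m=\eta\cdot\omega-\frac1n$. The sequence $\eta_j$ is nondecreasing, so Chebyshev's sum inequality gives $m\ge0$. The sequence $\eta_j/\omega_j$ is nonincreasing, so the same inequality with weights $\omega_j$ gives $\eta\cdot\omega\le\omega\cdot\omega$, that is, $m\le q$. Put $\gamma=2\psi_\kappa'(q)=1/\sqrt{1+\kappa q}$. Since $dq(\xi)=2(m-q)$, we have
\[ du_i(\xi)=\eta_i-\omega_i+\gamma(q-m). \]
If $i\le a$, then $\eta_i\ge\omega_i$ and we are done. If $i>a$, then $\eta_i=\max_j\eta_j\ge\eta\cdot\omega=m+\frac1n$, and therefore
\[ du_i(\xi)\ge m+\gamma(q-m)-x_i\ge\min(1,\gamma)\,q-x_i\ge\psi_\kappa(q)-x_i\ge0 .\qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Fix $\kappa_0<\kappa<\kappa'$ and an integer $k$. Let $\phi_j:\R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1/j]$ and to $1$ on $[0,\infty)$. With $u_i$ defined by the fixed value $\kappa$, let
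\[ f_j=\phi_1\Big(\sum_{i=1}^n\phi_j(u_i)-k\Big). \]
This function is smooth and symmetric. It is monotone by Lemma~\ref{lem:balls}, because $\phi_j'(u_i)=0$ wherever $u_i\ge0$. By Lemma~\ref{lem:measure}, $\E_\kappa f_j\le\E_{\kappa'}f_j$.

As $j\to\infty$, the function $f_j$ tends pointwise to the indicator of $\{N_\kappa\ge k\}$. Also $N_\kappa\le N_{\kappa'}$, because $\psi_{\kappa'}\le\psi_\kappa$. Hence
\[ \Pr\nolimits_\kappa[N_\kappa\ge k]\le\Pr\nolimits_{\kappa'}[N_\kappa\ge k]\le\Pr\nolimits_{\kappa'}[N_{\kappa'}\ge k]. \]
This is the first claim. Summing over $k$ gives $\E_\kappa N_\kappa\le\E_{\kappa'}N_\kappa\le\E_{\kappa'}N_{\kappa'}$.

The last inequality is strict. For small $t>0$ the sphere $\{q=t\}$ lies in the interior of $T$. Since $n\ge3$, the coordinate $x_1$ takes every value in $[0,t]$ on this sphere, and $0<\psi_{\kappa'}(t)<\psi_\kappa(t)<t$. So the open set $\{\psi_{\kappa'}(q)<x_1<\psi_\kappa(q)\}$ meets the interior of $T$, and $N_{\kappa'}>N_\kappa$ on it.

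Finally, the ideal simplex and the hemisphere are the limits $\kappa\to\kappa_0$ and $\kappa\to\infty$. Both have finite volume, so the covered fractions are continuous at the two endpoints by dominated convergence. Both claims therefore extend to the closed interval.
\end{proof}

\section{Sharp Linear Bounds}\label{sec:bounds}

By Theorem~\ref{thm:main}, bounds over a range of $\theta$ only need to be checked at the ends of the range. The Euclidean estimate goes back to~\cite{CFR59}, and we include the short computation.

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
At $\theta=\pi$, each $C_i$ is a hemisphere centered on the boundary of the hemisphere $T$. So $\tau_{n,\pi}=n/2$, which gives the upper bound and its sharpness.

Now let $T$ be Euclidean, with dimension $d=n-1$ and circumradius $1$. Let $v$ be a vertex, and let $y$ be uniform in the opposite facet, with barycentric coordinates $y_1,\dots,y_d$. A uniform point of $T$ is $v+s(y-v)$, where $s$ is independent of $y$ and $\Pr[s\le t]=t^d$. Since $|y-v|\ge1$, this point lies in the unit ball around $v$ with probability $\E|y-v|^{-d}$. We have
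\[ |y-v|^2=\frac{d+1}{d}\Big(1+\sum_jy_j^2\Big),\qquad\E\sum_jy_j^2=\frac2{d+1}, \]
so $\E|y-v|^2=1+3/d$. By Jensen's inequality, the Euclidean density is at least $n(1+3/d)^{-d/2}>e^{-3/2}n$. Theorem~\ref{thm:main} gives the lower bound. It is sharp because the Euclidean density is $(e^{-3/2}+o(1))n$, as the next proof also shows, and $\tau_{n,\theta}$ is continuous in $\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyperbolic}]
It is enough to treat $\kappa=0$ and $\kappa=\kappa_0$. Under $\Pr_0$, the point $\omega$ is a vector of $n$ independent standard exponential variables divided by their sum. So $n\omega_1$ converges in distribution to a standard exponential, and $nq\to1$ in probability. For both values of $\kappa$ it follows that $n\psi_\kappa(q)\to\frac12$ in probability. Hence
\[ \Pr\nolimits_0[x_1\ge\psi_\kappa(q)]=\Pr\nolimits_0[n\omega_1\ge1+n\psi_\kappa(q)]\to e^{-3/2}. \]
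This settles $\kappa=0$. It remains to show that the total variation distance between $\Pr_{\kappa_0}$ and $\Pr_0$ tends to $0$.

Under $\Pr_0$, the weight $W=(1+\kappa_0q)^{-n/2}$ tends to $\sqrt e$ in probability. Its mean is the volume of the regular ideal simplex of curvature $-1$ divided by the volume of the regular Euclidean simplex inscribed in the unit sphere. This ratio tends to $\sqrt e$~\cite{HM81}. Since $W\ge0$, the two limits together give $\E_0|W-\sqrt e|\to0$, as required.
\end{proof}

\section{Further Questions}\label{sec:questions}

\begin{itemize}
\item The main problem left untouched here is the simplex bound for coverings of the sphere, in all dimensions and for all radii. As in~\cite{CFR59}, it would suffice to show that among spherical simplices of circumradius at most $r$, the regular one minimizes the ratio of the vertex angle sum to the volume. Our argument compares regular simplices of different sizes. It does not compare simplices of different shapes.

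\item Theorem~\ref{thm:correlation} does not require symmetry. A simplex in which every face contains its circumcenter in its relative interior splits into orthoschemes. These remain orthoschemes when the curvature is varied in the projective model centered at the circumcenter.
\begin{question}
Does the density of the vertex balls increase with curvature for every such simplex?
\end{question}

\item Our proof shows that $N_\kappa$ is negatively correlated with every smooth increasing function of $q$. A pointwise statement would be stronger.
\begin{question}
Is the average of $N_\kappa$ over $T\cap\{q=t\}$ a nonincreasing function of $t$?
\end{question}

\item By Corollary~\ref{cor:sphere}, the simplex bound has order $n$ at every radius. For caps of a fixed angular radius, the best known coverings have density of order $n\log n$~\cite{BW03}. A lower bound of that order would need an argument of a different kind.
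\end{itemize}

\appendix
\section{Proof of Proposition~\ref{prop:neumann}}\label{app:neumann}

\begin{proof}
Existence and uniqueness follow from the Lax--Milgram lemma. Away from $\Sigma$ the boundary is smooth, so smoothness of $\Psi$ there is standard local elliptic regularity.

For membership in $H^2$ we use the following result~\cite[Theorem 3.2.1.3]{Gri85}. Let $G$ be a bounded convex open subset of Euclidean space, and let $A$ be a symmetric, uniformly positive definite, Lipschitz matrix field on $\overline G$. If $b\in L^2(G)$, then the weak solution of $-\operatorname{div}(A\nabla u)+u=b$ with zero conormal derivative belongs to $H^2(G)$. In a projective chart, $\Omega$ is a Euclidean simplex and the metric is smooth on a neighborhood of it. If $J$ is the volume density in this chart, then~\eqref{eq:weak} has the stated form with smooth $A$ and $b=\Psi+J(h-\eps\Psi)\in L^2$.

Taking $\varphi=1$ in~\eqref{eq:weak} shows that $\eps\Psi$ and $h$ have the same mean. Taking $\varphi=\Psi$ gives
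\[ \eps\norm{\Psi}_2^2+\norm{\nabla\Psi}_2^2\le\norm h_2\norm\Psi_2 . \]
Hence $\norm{\eps\Psi}_2\le\norm h_2$ and $\norm{\nabla(\eps\Psi)}_2^2\le\eps\norm h_2^2$. By the Poincar\'e inequality on $\Omega$, the function $\eps\Psi$ tends to the mean of $h$ in $L^2$.
\end{proof}

\end{document}
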